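\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3truecm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\1}[1]{\mathbf{1}_{#1}}

\begin{document}
\title[Continuity of the rate function on percolation clusters]
{A short proof of continuity for the rate function of the simple random walk on supercritical percolation clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kubota proved that the Lyapunov exponent and the quenched rate function of the simple random walk on the supercritical percolation cluster depend continuously on the percolation parameter.
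We give a short proof of both statements, with no renormalization argument.
For the Lyapunov exponent, upper semi-continuity follows from Kac's formula, and lower semi-continuity from one recursive inequality for a small moment of the Laplace transform of the hitting time.
The rate function is then approximated by a maximum over finitely many exponents.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
Let $d \geq 2$.
Under $\P_p$, the nearest-neighbor edges of $\Z^d$ are independently open with probability $p$ and closed otherwise.
Given a configuration $\omega$, write $\cC_x$ for the open cluster of $x$, and $\cC_\infty=\cC_\infty(\omega)$ for the set of vertices whose cluster is infinite.
When $p$ exceeds the critical probability $p_c$, the set $\cC_\infty$ is almost surely a single cluster and $\P_p(0 \in \cC_\infty)>0$; see \cite{Gri99}.

Put $\pi_\omega(x,y):=1/\deg_\omega(x)$ if $\{x,y\}$ is an open edge, and $\pi_\omega(x,y):=0$ otherwise.
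Here $\deg_\omega(x)$ counts the open edges at $x$.
The \emph{simple random walk} $(X_n)_{n \geq 0}$ has transition probabilities $\pi_\omega$, and $P_\omega^x$ is its law when $X_0=x$.
With $H(y):=\inf\{n \geq 0:X_n=y\}$ and $\lambda \geq 0$, set
\[
	e_\lambda(x,y,\omega):=E_\omega^x\bigl[ e^{-\lambda H(y)}\1{\{H(y)<\infty\}} \bigr],\qquad
	a_\lambda(x,y,\omega):=-\log e_\lambda(x,y,\omega).
\]
For an isolated vertex $x$ we let $e_\lambda(x,y,\omega):=\1{\{x=y\}}$.
The quantity $a_\lambda$ is called the \emph{travel cost}.
By the strong Markov property,
\begin{equation}\label{eq:triangle}
	a_\lambda(x,z,\omega) \leq a_\lambda(x,y,\omega)+a_\lambda(y,z,\omega).
\end{equation}
Let $d_\omega(x,y)$ be the length of a shortest open path from $x$ to $y$.
The walk needs at least $d_\omega(x,y)$ steps to reach $y$, and it follows such a path with probability at least $(2d)^{-d_\omega(x,y)}$.
Hence, for $\lambda>0$,
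\begin{equation}\label{eq:chem}
	\lambda d_\omega(x,y) \leq a_\lambda(x,y,\omega) \leq (\lambda+\log(2d))d_\omega(x,y).
\end{equation}

The \emph{Lyapunov exponent} is defined by the following shape theorem, in which $\xi_1:=(1,0,\dots,0)$.

\begin{prop}[{\cite[Theorem~1.2]{Kub12}}]\label{prop:shape}
For $p \in (p_c,1]$ and $\lambda \geq 0$, there is a deterministic function $\alpha_\lambda^p:\R^d \to [0,\infty)$ such that, $\P_p$-almost surely on $\{0 \in \cC_\infty\}$,
\[
	\frac{a_\lambda(0,x,\omega)-\alpha_\lambda^p(x)}{\|x\|_1} \longrightarrow 0
	\qquad \text{as } \|x\|_1 \to \infty \text{ with } x \in \cC_\infty.
\]
If $\lambda>0$, then $\alpha_\lambda^p$ is a norm and $\lambda\|x\|_1 \leq \alpha_\lambda^p(x) \leq \alpha_\lambda^p(\xi_1)\|x\|_1$.
For each $x$, the map $\lambda \mapsto \alpha_\lambda^p(x)$ is nondecreasing and concave on $[0,\infty)$.
\end{prop}

It is also shown in \cite{Kub12} that, almost surely on $\{0 \in \cC_\infty\}$, the laws of $X_n/n$ under $P_\omega^0$ satisfy a large deviation principle with the \emph{rate function}
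\[
	I^p(x):=\sup_{\lambda \geq 0}(\alpha_\lambda^p(x)-\lambda),\qquad x \in \R^d.
\]
See \cite{BMO18} for another approach to this principle.

\subsection{Main results}
We give new proofs of the two main theorems of Kubota~\cite{Kub18}.
In both of them, $p,p_1,p_2,\dots$ lie in $(p_c,1]$ and $p_n \to p$.

\begin{thm}\label{thm:lyap}
For every $\lambda>0$ and $x \in \R^d$, we have $\alpha_\lambda^{p_n}(x) \to \alpha_\lambda^p(x)$.
\end{thm}

\begin{thm}\label{thm:rate}
For every $x$ in the interior of $\{y \in \R^d:I^p(y)<\infty\}$, we have $I^{p_n}(x) \to I^p(x)$.
\end{thm}

Results of this kind go back to the work of Cox and Kesten~\cite{CK81} on first passage percolation.
The time constant of the chemical distance $d_\omega$ is continuous in $p$ by \cite{GMPT17}, and locally Lipschitz above $p_c$ by \cite{CD22}; see also \cite{CNN23}.
For the walk on $\Z^d$ in a random potential, see \cite{Le17,Kub22}.
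These works do not cover the present model, where $\omega$ changes the transition probabilities and the travel cost is not monotone in $\omega$.
The only earlier proof of Theorems~\ref{thm:lyap} and \ref{thm:rate} that we know is the one in \cite{Kub18}.
Our argument differs from it in each of its three parts.

\begin{enumerate}
\item For upper semi-continuity, \cite{Kub18} introduces a modified travel cost and a truncation of it, and controls them by tail bounds for the chemical distance.
We cut a ray at the return times to an event on which the shape theorem already holds with a prescribed error.
Kac's formula then supplies all the integrability that is needed.

\item For lower semi-continuity, \cite{Kub18} adapts a renormalization of Ahlberg~\cite{Ahl15}, involving good blocks, stochastic domination and a count of block paths.
We cut each trajectory at just two times and obtain a recursion for the $s$-th moment of $e_\lambda$.
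The coefficient of the recursion is a polynomial in the percolation parameter.
Choosing $s$ inversely proportional to the length scale makes the resulting decay rate almost exact.

\item For the rate function, \cite{Kub18} identifies the effective domain through the time constant and studies the maximizing values of $\lambda$.
We only need to replace the supremum by a maximum over a finite grid.
\end{enumerate}

Apart from Proposition~\ref{prop:shape}, we rely on the ergodic theorem, Kac's formula, and the classical tail bound for finite clusters.
Each of these concerns one fixed parameter, and all of them are recalled below.
No result of \cite{Kub18} is assumed.

Several ideas come from earlier work.
Return times along a ray were used to construct the time constant in \cite{GM04} and the Lyapunov exponent in \cite{Kub12,Oka13}.
Lemma~\ref{lem:exit} is essentially \cite[Lemma~3.4]{Kub18}, and we prove it again.
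The decomposition in Lemma~\ref{lem:rec} is a path version of the one behind the fractional moment criterion of Aizenman, Schenker, Friedrich and Hundertmark~\cite[Lemma~2.2]{ASFH01}, whose iteration follows Hammersley~\cite{Ham57} and Simon~\cite{Sim80}.
Grouping endpoints into boundedly many cells is familiar from lower tail estimates in first passage percolation~\cite{GK84}.

\subsection{Organization of the paper}
Section~\ref{sect:prelim} collects standard facts and expresses $e_\lambda$ as a sum over paths.
Theorem~\ref{thm:lyap} is proved in Section~\ref{sect:lyap}, and Theorem~\ref{thm:rate} in Section~\ref{sect:rate}.
We drop $\omega$ from the notation when only one configuration is involved, and $\#A$ is the number of elements of a set $A$.

\section{Preliminaries}\label{sect:prelim}

\subsection{An estimate for percolation}
Finite clusters are small in the following sense; the case $p=1$ is trivial.

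\begin{prop}[{\cite[Theorem~8.65]{Gri99}}]\label{prop:finite}
For each $p \in (p_c,1]$ there are $C,c>0$ such that $\P_p(t \leq \#\cC_0<\infty) \leq C\exp(-ct^{1-1/d})$ for all $t \geq 0$.
\end{prop}

\subsection{Coupling and return times}\label{subsect:coupling}
Let $U=(U(b))_b$ be independent uniform variables on $(0,1)$ indexed by the edges, with joint law $\P$.
The configuration $\omega_r(b):=\1{\{U(b) \leq r\}}$ has law $\P_r$.
If $q \leq r$, then $\cC_\infty(\omega_q) \subset \cC_\infty(\omega_r)$ and $d_{\omega_r} \leq d_{\omega_q}$.
Therefore \eqref{eq:chem} gives, for $\lambda>0$,
\begin{equation}\label{eq:compare}
	a_\lambda(x,y,\omega_r) \leq K a_\lambda(x,y,\omega_q),\qquad K:=1+\frac{\log(2d)}{\lambda}.
\end{equation}

The translation $\theta$ of $U$ by any nonzero lattice vector preserves $\P$ and is ergodic.
By Birkhoff's theorem, $k^{-1}\sum_{j<k}F \circ \theta^j \to \E[F]$ almost surely for every integrable $F$.
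In particular, if $\P(A)>0$, then almost surely $\theta^kU \in A$ for infinitely many $k \geq 1$.
Kac's formula~\cite{Kac47} states that the first such time $T:=\inf\{k \geq 1:\theta^kU \in A\}$ satisfies
\begin{equation}\label{eq:Kac}
	\E[T\1{A}]=1.
\end{equation}

\subsection{Path expansion of the travel cost}\label{subsect:path}
Fix $\lambda>0$.
Give a lattice path $\gamma=(\gamma_0,\dots,\gamma_n)$, $n \geq 0$, the \emph{weight}
\[
	w_\omega(\gamma):=\prod_{i=0}^{n-1} e^{-\lambda}\pi_\omega(\gamma_i,\gamma_{i+1}).
\]
Weights multiply under concatenation, and $w_\omega(\gamma)$ is determined by the edges having an endpoint in $\{\gamma_0,\dots,\gamma_{n-1}\}$.
The total weight of all finite paths starting from a given vertex is at most
\begin{equation}\label{eq:kappa}
	\kappa:=\sum_{n \geq 0}e^{-\lambda n}<\infty.
\end{equation}
Moreover, $e_\lambda(x,y,\omega)$ is the total weight of the paths from $x$ to $y$ that do not visit $y$ before their end.

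Suppose that $p_n \to p$.
Almost surely $U(b) \neq p$ for every edge $b$, and then each path has the same weight in $\omega_{p_n}$ as in $\omega_p$ once $n$ is large.
Fatou's lemma for the sum over paths shows that, almost surely,
\begin{equation}\label{eq:fatou}
	\limsup_{n \to \infty}a_\lambda(x,y,\omega_{p_n}) \leq a_\lambda(x,y,\omega_p)\qquad \text{for all } x,y \in \Z^d.
\end{equation}

\section{Continuity for the Lyapunov exponent}\label{sect:lyap}
In this section we fix $\lambda>0$ and parameters $p_n \to p$, all in $(p_c,1]$.
Theorem~\ref{thm:lyap} reduces to two inequalities at lattice points.

\begin{thm}\label{thm:ul}
For every $x \in \Z^d \setminus \{0\}$,
\begin{align}
	\limsup_{n \to \infty}\alpha_\lambda^{p_n}(x) &\leq \alpha_\lambda^p(x),\label{eq:upper}\\
	\liminf_{n \to \infty}\alpha_\lambda^{p_n}(x) &\geq \alpha_\lambda^p(x).\label{eq:lower}
\end{align}
\end{thm}

\begin{proof}[\bf Proof of Theorem~\ref{thm:lyap}]
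Theorem~\ref{thm:ul} and homogeneity give convergence on $\Q^d$.
In particular, the numbers $\alpha_\lambda^{p_n}(\xi_1)$ are bounded.
By Proposition~\ref{prop:shape}, the norms $\alpha_\lambda^{p_n}$ thus have a common Lipschitz constant, so the convergence extends to $\R^d$.
\end{proof}

\subsection{Upper semi-continuity for the Lyapunov exponent}
We bound $\alpha_\lambda^r(x)$ by the expected cost of one excursion between visits to an event that does not depend on $r$.

\begin{proof}[\bf Proof of \eqref{eq:upper}]
Fix $\epsilon>0$ and let $q:=\min\{p,p_1,p_2,\dots\}>p_c$.
For $m \in \N$, let $A_m$ be the event that $0 \in \cC_\infty(\omega_q)$ and
\[
	a_\lambda(0,jx,\omega_p) \leq j(\alpha_\lambda^p(x)+\epsilon),\qquad
	a_\lambda(0,jx,\omega_q) \leq j(\alpha_\lambda^q(x)+\epsilon)
\]
for all $j \geq m$ with $jx \in \cC_\infty(\omega_q)$.
By Proposition~\ref{prop:shape} at $p$ and at $q$, these events cover $\{0 \in \cC_\infty(\omega_q)\}$ up to a null set.
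We may therefore fix $m$ such that $A:=A_m$ has positive probability.
Define $(\theta U)(b):=U(b+mx)$, let $T$ be as in \eqref{eq:Kac}, and put
\[
	F_r:=a_\lambda(0,Tmx,\omega_r)\1{A},\qquad r \in [q,1].
\]
Since $Tmx \in \cC_\infty(\omega_q)$ and $Tm \geq m$, the definition of $A$ and \eqref{eq:compare} yield
\begin{equation}\label{eq:F}
	F_p \leq m(\alpha_\lambda^p(x)+\epsilon)T\1{A},\qquad
	0 \leq F_r \leq Km(\alpha_\lambda^q(x)+\epsilon)T\1{A}.
\end{equation}
By \eqref{eq:Kac}, all the $F_r$ are thus dominated by one integrable variable.

On $A$, let $0=k_0<k_1<\cdots$ be the times $k \geq 0$ at which $\theta^kU \in A$.
Then $F_r \circ \theta^{k_i}=a_\lambda(k_imx,k_{i+1}mx,\omega_r)$, and \eqref{eq:triangle} gives
\[
	\frac{1}{k_i}a_\lambda(0,k_imx,\omega_r) \leq \frac{1}{k_i}\sum_{j<k_i}F_r \circ \theta^j,\qquad i \geq 1.
\]
The points $k_imx$ belong to $\cC_\infty(\omega_r)$.
Letting $i \to \infty$, we obtain $m\alpha_\lambda^r(x) \leq \E[F_r]$ from Proposition~\ref{prop:shape} and Birkhoff's theorem.
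Finally, \eqref{eq:fatou} shows that $\limsup_n F_{p_n} \leq F_p$ almost surely.
The reverse Fatou lemma, \eqref{eq:F} and \eqref{eq:Kac} now imply
\[
	\limsup_{n \to \infty}m\alpha_\lambda^{p_n}(x) \leq \E[F_p] \leq m(\alpha_\lambda^p(x)+\epsilon).
\]
As $\epsilon$ is arbitrary, \eqref{eq:upper} follows.
\end{proof}

\subsection{Lower semi-continuity for the Lyapunov exponent}
Fix $\epsilon \in (0,1/3)$ and write $\alpha:=\alpha_\lambda^p$.
We shall prove the following bound, which is uniform near $p$.

\begin{prop}\label{prop:tail}
There are $C,c,\delta>0$ such that, for all $r \in [0,1]$ with $|r-p|<\delta$ and all $z \in \Z^d$,
\[
	\P_r\bigl( a_\lambda(0,z) \leq (1-3\epsilon)\alpha(z) \bigr) \leq Ce^{-c\alpha(z)}.
\]
\end{prop}

\begin{proof}[\bf Proof of \eqref{eq:lower}]
Suppose that $|p_n-p|<\delta$.
By Proposition~\ref{prop:tail} and the Borel--Cantelli lemma, $\P_{p_n}$-almost surely $a_\lambda(0,kx)>(1-3\epsilon)k\alpha(x)$ for all large $k$.
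Also, almost surely $kx \in \cC_\infty$ for infinitely many $k$.
Applying Proposition~\ref{prop:shape} along these $k$ on $\{0 \in \cC_\infty\}$, we get $\alpha_\lambda^{p_n}(x) \geq (1-3\epsilon)\alpha(x)$.
Let $n \to \infty$ and then $\epsilon \searrow 0$.
\end{proof}

The proof of Proposition~\ref{prop:tail} needs two lemmata.
Set
\[
	B(R):=\{y \in \Z^d:\alpha(y) \leq R\},\qquad h:=\alpha(\xi_1),
\]
so that one lattice step changes $\alpha$ by at most $h$.
For $L \in \N$ and $u \in B(\epsilon L)$, let $W_L(u)$ be the total weight of the paths that start at $u$ and end at their first vertex outside $B(L)$.
This is the Laplace transform of the exit time from $B(L)$, and hence
\[
	W_L:=\max_{u \in B(\epsilon L)}W_L(u) \leq 1.
\]
Note that $W_L$ depends only on the finitely many edges with an endpoint in $B(L)$.

\begin{lem}\label{lem:exit}
We have $\limsup_{L \to \infty}W_L^{1/L} \leq e^{-(1-\epsilon)}$, $\P_p$-almost surely.
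\end{lem}
\begin{proof}
Let $S_L:=B(L+h) \setminus B(L)$, so that $W_L(u) \leq \sum_{y \in S_L}e_\lambda(u,y)$.
If $u \in B(\epsilon L)$, $y \in S_L$ and $e_\lambda(u,y)>0$, then $y \in \cC_u$ and $\#\cC_u \geq (1-\epsilon)L/h$.
By Proposition~\ref{prop:finite}, a union bound over $u$ and the Borel--Cantelli lemma, almost surely for all large $L$ every such pair $u,y$ lies in $\cC_\infty$.

By translation invariance, almost surely the shape theorem holds with any point of $\cC_\infty$ as the origin.
Choose $x_0 \in \cC_\infty$.
Since $|\alpha(y-x_0)-\alpha(y)| \leq \alpha(x_0)$, we have
\[
	\Delta_L:=\max_{y \in \cC_\infty \cap B(L+h)}|a_\lambda(x_0,y)-\alpha(y)|=o(L).
\]
For $u \in \cC_\infty \cap B(\epsilon L)$ and $y \in \cC_\infty \cap S_L$, inequality \eqref{eq:triangle} gives
\[
	a_\lambda(u,y) \geq a_\lambda(x_0,y)-a_\lambda(x_0,u) \geq (1-\epsilon)L-2\Delta_L.
\]
Thus $W_L \leq \#S_L\,e^{-(1-\epsilon)L+2\Delta_L}$ for large $L$, and $\#S_L=O(L^d)$.
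\end{proof}

The second lemma converts information at a single scale into decay at all larger scales.
It is essential that the constant $N:=(3/\epsilon)^d$ does not depend on $L$.

\begin{lem}\label{lem:rec}
Let $r \in [0,1]$ and $s>0$, and let $L \geq 2h/\epsilon$ be an integer.
Then, for all integers $k \geq 0$ and all $z \in \Z^d$ with $\alpha(z) \geq k(1+\epsilon)L$,
\[
	\E_r[e_\lambda(0,z)^s] \leq \bigl( N\,\E_r[(\kappa W_L)^s] \bigr)^k.
\]
\end{lem}
\begin{proof}
Write $Q:=B(\epsilon L)$.
Take a maximal set $V \subset B((1+\epsilon)L)$ whose points are at mutual $\alpha$-distances greater than $\epsilon L$.
By maximality and $2h \leq \epsilon L$,
\begin{equation}\label{eq:cover}
	B(L+2h) \subset \bigcup_{v \in V}(v+Q).
\end{equation}
The $\alpha$-balls in $\R^d$ of radius $\epsilon L/2$ around the points of $V$ are disjoint and lie in the ball of radius $(1+3\epsilon/2)L$ around $0$.
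Comparing volumes gives $\#V \leq (2/\epsilon+3)^d \leq N$.

Let $u \in Q$ and $z \notin B(L+h)$, and let $\gamma=(\gamma_0,\dots,\gamma_n)$ be a path contributing to $e_\lambda(u,z)$.
Let $i$ be the first index with $\gamma_i \notin B(L)$, and let $j-1$ be the last index with $\gamma_{j-1} \in B(L+h)$.
Then $i<j \leq n$ and $\gamma_j \in B(L+2h)$.
Cut $\gamma$ into the three pieces
\[
	(\gamma_0,\dots,\gamma_i),\qquad (\gamma_i,\dots,\gamma_j),\qquad (\gamma_j,\dots,\gamma_n).
\]
The last piece avoids $B(L+h)$.
Denote by $\tilde e_\lambda(y,z)$ the contribution to $e_\lambda(y,z)$ of the paths avoiding $B(L+h)$, and put
\[
	Y:=\max_{y \in B(L+2h)}\tilde e_\lambda(y,z).
\]
We sum the weights over the third piece, then the second, then the first.
These sums are bounded by $Y$, by $\kappa$ (see \eqref{eq:kappa}), and by $W_L$, respectively.
Therefore
\begin{equation}\label{eq:three}
	\max_{u \in Q}e_\lambda(u,z) \leq \kappa W_LY.
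\end{equation}

The variable $W_L$ depends on edges with both endpoints in $B(L+h)$, whereas $Y$ depends on edges with an endpoint outside $B(L+h)$.
So they are independent.
Furthermore, \eqref{eq:cover} and $\tilde e_\lambda \leq e_\lambda$ imply
\[
	Y^s \leq \sum_{v \in V}\max_{u \in Q}e_\lambda(v+u,z)^s.
\]
Set $f(z):=\E_r[\max_{u \in Q}e_\lambda(u,z)^s]$ for $z \in \Z^d$.
From \eqref{eq:three} and translation invariance we obtain the recursion
\begin{equation}\label{eq:rec}
	f(z) \leq \E_r[(\kappa W_L)^s]\sum_{v \in V}f(z-v),\qquad z \notin B(L+h).
\end{equation}

We now prove the asserted bound for $f(z)$ by induction on $k$; this suffices because $0 \in Q$.
The case $k=0$ is $f \leq 1$.
If $k \geq 1$ and $\alpha(z) \geq k(1+\epsilon)L$, then $z \notin B(L+h)$ and $\alpha(z-v) \geq (k-1)(1+\epsilon)L$ for every $v \in V$.
Hence \eqref{eq:rec} and $\#V \leq N$ give the inductive step.
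\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:tail}]
Choose $t>0$ with $N<e^{\epsilon t}$.
The variables $(\kappa W_L)^{t/L}$ are bounded by $\kappa^t$, so Lemma~\ref{lem:exit} and the reverse Fatou lemma give
\[
	\limsup_{L \to \infty}N\,\E_p[(\kappa W_L)^{t/L}] \leq Ne^{-(1-\epsilon)t}<e^{-(1-2\epsilon)t}.
\]
We can thus fix an integer $L \geq 2h/\epsilon$ such that, with $s:=t/L$, the inequality
\begin{equation}\label{eq:criterion}
	N\,\E_r[(\kappa W_L)^s]<e^{-(1-2\epsilon)t}
\end{equation}
holds at $r=p$.
Its left side is a polynomial in $r$, because $W_L$ depends on finitely many edges.
Hence there is $\delta>0$ such that \eqref{eq:criterion} holds for all $r \in [0,1]$ with $|r-p|<\delta$.
For such $r$, Lemma~\ref{lem:rec} with $k=\lfloor \alpha(z)/((1+\epsilon)L) \rfloor$ yields
\[
	\E_r\bigl[ e^{-sa_\lambda(0,z)} \bigr] \leq e^te^{-s\beta\alpha(z)},\qquad
	\beta:=\frac{1-2\epsilon}{1+\epsilon}>1-3\epsilon.
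\]
Markov's inequality now proves the proposition with $C=e^t$ and $c=s(\beta-1+3\epsilon)$.
\end{proof}

\section{Continuity for the rate function}\label{sect:rate}
It remains to pass from the exponents to their supremum.
Concavity confines $\lambda$ to a bounded interval, and monotonicity allows us to discretize that interval.

\begin{proof}[\bf Proof of Theorem~\ref{thm:rate}]
Since $x$ is an interior point, $I^p((1+\eta)x)<\infty$ for some $\eta>0$.
The bound
\[
	(1+\eta)\alpha_\lambda^p(x) \leq \lambda+I^p((1+\eta)x),\qquad \lambda>0,
\]
lets us fix $\Lambda>0$ with $\alpha_\Lambda^p(x)<\Lambda$.
Write $g_r(\lambda):=\alpha_\lambda^r(x)-\lambda$.
Then $g_p(\Lambda)<0$, and by Theorem~\ref{thm:lyap} also $g_{p_n}(\Lambda)<0$ for all large $n$.

Consider any $r \in (p_c,1]$ with $g_r(\Lambda)<0$.
As $g_r$ is concave and $g_r(0) \geq 0$,
\[
	g_r(\lambda) \leq \frac{\lambda}{\Lambda}g_r(\Lambda) \leq g_r(\Lambda),\qquad \lambda \geq \Lambda.
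\]
Next let $m \in \N$ and $\lambda_j:=j\Lambda/m$.
Since $\alpha_\lambda^r(x)$ is nondecreasing in $\lambda$, we have $g_r(\lambda) \leq g_r(\lambda_j)+\Lambda/m$ for $\lambda \in [\lambda_{j-1},\lambda_j]$.
Together these bounds give
\[
	0 \leq I^r(x)-\max_{1 \leq j \leq m}g_r(\lambda_j) \leq \frac{\Lambda}{m}.
\]
Apply this with $r=p$ and with $r=p_n$ for large $n$.
The numbers $\lambda_1,\dots,\lambda_m$ are positive, so Theorem~\ref{thm:lyap} shows that the maximum for $p_n$ converges to the maximum for $p$.
Consequently $\limsup_n|I^{p_n}(x)-I^p(x)| \leq \Lambda/m$, and letting $m \to \infty$ finishes the proof.
\end{proof}

\end{document}
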